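\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bx}{\bm{x}}

\title[Independent sets in an irregular graph]{A short proof of Kahn's conjecture on independent sets in an irregular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sah, Sawhney, Stoner, and Zhao, conjectured by Kahn, that a graph $G$ with positive degrees $d_v$ has at most
\[
\prod_{uv \in E(G)} (2^{d_u}+2^{d_v}-1)^{1/(d_u d_v)}
\]
independent sets, a number attained exactly by the disjoint unions of complete bipartite graphs. For bipartite $G$, we delete the vertices on one side in order of increasing degree and reweight their neighbors as we go. The only inequalities needed are H\"older's inequality for two-term sums and the convexity of $\log((1+e^s)^t-1)$ in $s$, for $t>1$. Every vertex may have its own fugacity. A similar deletion gives a short proof of the companion lower bound.
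\end{abstract}

\maketitle

\section{Introduction}

How many independent sets can a graph have if its degrees are prescribed? Write $i(G)$ for the number of independent sets of a finite simple graph $G$, and $d_v$ for the degree of a vertex $v$. For regular graphs the question goes back to Granville and Alon~\cite{Alon91}. Kahn~\cite{Kahn01} answered it for bipartite graphs using entropy, and Zhao~\cite{Zhao10} reduced the general case to that one.

\begin{theorem}[Kahn~\cite{Kahn01}, Zhao~\cite{Zhao10}]
Every $d$-regular graph $G$ on $n$ vertices, $d \ge 1$, satisfies $i(G) \le (2^{d+1}-1)^{n/(2d)}$.
\end{theorem}

Kahn also proposed a version for irregular graphs, with one factor for each edge. Galvin and Zhao~\cite{GZ11} verified it by computer up to maximum degree $5$, and Sah, Sawhney, Stoner, and Zhao proved it in full. The purpose of this paper is to give a simpler proof of their theorem.

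\begin{theorem}[Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ1}] \label{thm:upper}
If $G$ has no isolated vertices, then
\[
i(G) \le \prod_{uv \in E(G)} (2^{d_u}+2^{d_v}-1)^{1/(d_u d_v)}.
\]
The two sides are equal precisely when every component of $G$ is complete bipartite.
\end{theorem}

We know of two earlier proofs. Both induct on the number of vertices and condition on a vertex of maximum degree. This changes the degrees that appear in the bound, and the old and new bounds must then be compared along all paths of length two or three from that vertex. In~\cite{SSSZ1} the comparison rests on an appendix of delicate calculus. The shorter proof in~\cite[Section~3]{SSSZ2}, by the same authors, strengthens the induction hypothesis to allow an arbitrary nonnegative function on each edge. It reduces to a local inequality, which is derived from an inequality for mixed matrix norms and the log-convexity of a family of multiple integrals. Entropy arguments have given a weaker bound for all graphs (Madiman and Tetali~\cite{MT10}), and the sharp bound for bipartite graphs that are regular on one side (Sason~\cite{Sason21}).

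Our proof never applies the theorem to a smaller graph, so there are no bounds to compare. It reduces the problem directly to an inequality about composing maps of one real variable, and that inequality follows from Jensen's.

The argument is naturally a weighted one. Give each vertex $v$ a \emph{fugacity} $\lambda_v>0$, write $\bl^I = \prod_{v \in I}\lambda_v$ for the \emph{weight} of a set $I$, and let
\[
P_G(\bl) = \sum_{I \in \mathcal I(G)} \bl^I,
\]
where $\mathcal I(G)$ is the family of independent sets of $G$.

\begin{theorem} \label{thm:upper-weighted}
If $G$ has no isolated vertices, then for all positive fugacities,
\begin{equation} \label{eq:main}
P_G(\bl) \le \prod_{uv \in E(G)} \bigl((1+\lambda_u)^{d_v}+(1+\lambda_v)^{d_u}-1\bigr)^{1/(d_u d_v)}.
\end{equation}
The two sides are equal precisely when every component of $G$ is complete bipartite with constant fugacity on each of its two sides.
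\end{theorem}

Setting every $\lambda_v=1$ gives Theorem~\ref{thm:upper}. Taking one fugacity throughout, or one for each side of a bipartite graph, gives the weighted versions in~\cite[Theorems~1.5 and~1.6]{SSSZ1} with their equality cases. Inequality~\eqref{eq:main} can also be deduced from~\cite{SSSZ2}; our contribution is the proof.

The same approach handles the lower bound. It is due to Cutler and Radcliffe~\cite{CR14} for $i(G)$ with $G$ regular, to Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ1} for any graph with constant fugacity, and to Lee and Seo in the following form.

\begin{theorem}[Lee and Seo~\cite{LS26}] \label{thm:lower-weighted}
For every graph $G$ and all positive fugacities,
\[
P_G(\bl) \ge \prod_{v \in V(G)} \bigl(1+(d_v+1)\lambda_v\bigr)^{1/(d_v+1)}.
\]
The two sides are equal precisely when every component of $G$ is a clique with constant fugacity.
\end{theorem}

Section~\ref{sec:strategy} describes the idea and its sources. Section~\ref{sec:lower} proves the lower bound as a warm-up. Section~\ref{sec:upper}, which can be read on its own, contains the entire proof of Theorems~\ref{thm:upper} and~\ref{thm:upper-weighted}. We close with two remarks in Section~\ref{sec:remarks}.

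\section{Proof strategy} \label{sec:strategy}

For both bounds we delete a vertex $u$ and compensate by lowering the fugacities on its neighborhood $N(u)$. The new fugacities $\bl'$ are chosen so that $P_G(\bl)$ is bounded, in the desired direction, by the single term
\[
(1+\lambda_u)\,P_{G-u}(\bl').
\]

For the upper bound, Zhao's bipartite swapping trick~\cite{Zhao10} lets us assume that $G$ is bipartite, with sides $A$ and $B$. We delete all of $A$. This leaves a graph with no edges, so what remains is to estimate the final fugacity of each $v \in B$ separately. The number $1+\lambda_v$ has been passed through $d_v$ explicit maps, one for each neighbor of $v$. If these maps are all the same, their composition has a closed form. We show that if $A$ is deleted in order of increasing degree, then the composition is at most the geometric mean of the $d_v$ values obtained by iterating a single one of the maps $d_v$ times. These values supply the factors in~\eqref{eq:main}.

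Several ingredients have precedents. Applying H\"older's inequality one variable at a time is the standard proof of Finner's inequality~\cite{Fin92}, which Lubetzky and Zhao~\cite{LZ15} used for regular bipartite graphs. Madiman and Tetali~\cite{MT10} ordered the vertices by degree in their entropy argument. Our Lemma~\ref{lem:compose} does the job of the local inequality in~\cite{SSSZ2}, which also relies on log-convexity, and its case $d=2$ is closely related to the matrix inequality there. Comparing two means by the convexity of a change of variable, as in Lemma~\ref{lem:means}, is classical~\cite[Chapter~III]{HLP}. In the lower bound, we choose a vertex of minimum degree as in the greedy proof of the Caro--Wei bound~\cite{Caro79,Wei81}, and we use the AM--GM inequality to separate off its fugacity, as Lee and Seo~\cite{LS26} do for a vertex of maximum degree.

\section{Lower bound} \label{sec:lower}

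We prove Theorem~\ref{thm:lower-weighted} by induction on the number of vertices. Both sides are multiplicative over components and agree for a single vertex, so let $G$ be connected with minimum degree $\delta \ge 1$. Choose $u$ of degree $\delta$. Put $\lambda'_v = \lambda_v/(1+\lambda_u)$ for $v \in N(u)$, and $\lambda'_v=\lambda_v$ for the other vertices of $G-u$. An independent set of $G-u$ can be extended by $u$ exactly when it misses $N(u)$, so
\begin{equation} \label{eq:lower-delete}
P_G(\bl) \ge \sum_{I \in \mathcal I(G-u)} \bl^I (1+\lambda_u)^{1-|I \cap N(u)|} = (1+\lambda_u)P_{G-u}(\bl').
\end{equation}

The function
\[
g(s) = \frac{\log(1+s\lambda_u)}{s} = \int_0^{\lambda_u} \frac{dt}{1+st}
\]
is strictly convex for $s>0$. Let $v \in N(u)$ have degree $d \ge \delta$ in $G$. By the weighted AM--GM inequality,
\[
(1+\lambda_u)(1+d\lambda'_v) = 1+\lambda_u+d\lambda_v \ge \bigl(1+(d+1)\lambda_u\bigr)^{\frac{1}{d+1}}\bigl(1+(d+1)\lambda_v\bigr)^{\frac{d}{d+1}}.
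\]
Taking logarithms and then using the convexity of $g$, we get
\begin{equation} \label{eq:lower-change}
\frac{\log(1+d\lambda'_v)}{d} - \frac{\log(1+(d+1)\lambda_v)}{d+1} \ge \frac{g(d+1)-g(1)}{d} \ge \frac{g(\delta+1)-g(1)}{\delta}.
\end{equation}
The left side is the change in the logarithm of the factor of $v$ when $(G,\bl)$ is replaced by $(G-u,\bl')$. Apply the induction hypothesis in~\eqref{eq:lower-delete}, sum~\eqref{eq:lower-change} over the $\delta$ neighbors of $u$, and note that $\log(1+\lambda_u)=g(1)$. The result is
\[
\log P_G(\bl) \ge g(\delta+1) + \sum_{v \ne u} \frac{\log(1+(d_v+1)\lambda_v)}{d_v+1},
\]
which is the required bound.

\smallskip
\emph{Equality conditions.} Equality in~\eqref{eq:lower-delete} forces $N(u)$ to be a clique. Equality throughout~\eqref{eq:lower-change} forces $\lambda_v=\lambda_u$ and $d_v=\delta$ for each $v \in N(u)$. Hence $G=K_{\delta+1}$ with constant fugacity. In that case both sides equal $1+(\delta+1)\lambda_u$. \qed

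\section{Upper bound} \label{sec:upper}

For $p,\mu>0$ and $z \ge 1$, define
\[
T_{p,\mu}(z) = \left(\frac{\mu+z^p}{\mu+1}\right)^{1/p}.
\]
This map is strictly increasing and fixes $1$. Its effect is to divide $z^p-1$ by $1+\mu$:
\begin{equation} \label{eq:T}
T_{p,\mu}(z)^p-1 = \frac{z^p-1}{1+\mu}.
\end{equation}

\begin{lemma} \label{lem:delete}
Let $u$ be a vertex of degree $p \ge 1$ in a bipartite graph $G$, and write $T=T_{p,\lambda_u}$. Define fugacities on $G-u$ by $1+\lambda'_v = T(1+\lambda_v)$ for $v \in N(u)$, and $\lambda'_v=\lambda_v$ otherwise. Then
\[
P_G(\bl) \le (1+\lambda_u)\,P_{G-u}(\bl').
\]
If equality holds, then all vertices of $N(u)$ have the same fugacity and the same neighborhood.
\end{lemma}

\begin{proof}
Fix an independent set $J$ of $G-u-N(u)$. For $v \in N(u)$, let $z_v=1$ if $v$ has a neighbor in $J$, and $z_v=1+\lambda_v$ otherwise. Since $N(u)$ spans no edges, the independent sets that agree with $J$ outside $\{u\} \cup N(u)$ contribute
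\[
\bl^J\Bigl(\lambda_u+\prod_{v \in N(u)} z_v\Bigr) \ \text{ to } P_G(\bl)
\qquad\text{and}\qquad
\bl^J \prod_{v \in N(u)} T(z_v) \ \text{ to } P_{G-u}(\bl').
\]
H\"older's inequality for the $p$ vectors $(\lambda_u^{1/p},z_v)$ gives
\[
\lambda_u+\prod_{v \in N(u)} z_v \le \prod_{v \in N(u)} (\lambda_u+z_v^p)^{1/p} = (1+\lambda_u)\prod_{v \in N(u)} T(z_v),
\]
with equality only if the $z_v$ are all equal. Now sum over $J$. In the case of equality, $J=\emptyset$ shows that the fugacities on $N(u)$ agree, and $J=\{w\}$ shows that each $w \notin \{u\}\cup N(u)$ is adjacent to all of $N(u)$ or to none of it.
\end{proof}

To control compositions of these maps we use a family of means. For $\bx \in (1,\infty)^d$ and $0<p<\infty$, set
\[
M_p(\bx) = \Bigl(1+\prod_{i=1}^d (x_i^p-1)^{1/d}\Bigr)^{1/p}
\qquad\text{and}\qquad
M_\infty(\bx) = \prod_{i=1}^d x_i^{1/d}.
\]
Each of them takes the value $z$ at $(z,\dots,z)$.

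\begin{lemma} \label{lem:means}
If $0<p<r\le\infty$, then $M_p(\bx) \le M_r(\bx)$, with strict inequality unless $x_1=\dots=x_d$.
\end{lemma}

\begin{proof}
Suppose that $r$ is finite. Let $t=r/p>1$ and $\phi(s)=\log((1+e^s)^t-1)$. Then
\[
\phi'(s) = t\,\frac{1-w}{1-w^t}, \qquad\text{where } w=\frac{1}{1+e^s}.
\]
The ratio $(1-w^t)/(1-w)$ is the slope of a chord of the strictly convex function $w^t$, so it strictly increases with $w$. As $w$ strictly decreases with $s$, the function $\phi$ is strictly convex. Jensen's inequality at the points $s_i=\log(x_i^p-1)$ gives
\[
\log\bigl(M_p(\bx)^r-1\bigr) = \phi\Bigl(\frac1d\sum_{i=1}^d s_i\Bigr) \le \frac1d\sum_{i=1}^d\phi(s_i) = \log\bigl(M_r(\bx)^r-1\bigr),
\]
strictly unless the $x_i$ are all equal. The case $r=\infty$ follows, because $M_p(\bx)^p/M_\infty(\bx)^p \to 1$ and hence $M_p(\bx) \to M_\infty(\bx)$ as $p \to \infty$.
\end{proof}

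\begin{lemma} \label{lem:compose}
Let $0<p_1 \le \dots \le p_d$ and $\mu_1,\dots,\mu_d>0$, and write $T_k=T_{p_k,\mu_k}$. For every $z>1$,
\[
T_d \circ \dots \circ T_1(z) \le \prod_{k=1}^d \left(1+\frac{z^{p_k}-1}{(1+\mu_k)^d}\right)^{1/(d p_k)}.
\]
If equality holds, then $p_1=\dots=p_d$ and $\mu_1=\dots=\mu_d$.
\end{lemma}

\begin{proof}
Define $y_k \in (1,z)$ by $y_k^{p_k}-1=(z^{p_k}-1)/(1+\mu_k)^d$, and let
\[
\bx_k=(y_1,\dots,y_k,z,\dots,z) \in (1,\infty)^d \qquad (0 \le k \le d).
\]
Changing the $k$th coordinate from $z$ to $y_k$ divides $M_{p_k}^{p_k}-1$ by $1+\mu_k$. So, with $p_{d+1}=\infty$, identity~\eqref{eq:T} and Lemma~\ref{lem:means} give
\begin{equation} \label{eq:step}
T_k\bigl(M_{p_k}(\bx_{k-1})\bigr) = M_{p_k}(\bx_k) \le M_{p_{k+1}}(\bx_k) \qquad (1 \le k \le d).
\end{equation}
Starting from $z=M_{p_1}(\bx_0)$ and using that the maps are increasing, we obtain
\[
T_d \circ \dots \circ T_1(z) \le M_\infty(\bx_d) = (y_1 \cdots y_d)^{1/d},
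\]
as claimed. Since the maps are strictly increasing, equality requires equality in~\eqref{eq:step} for every $k$. For $1 \le k<d$ the vector $\bx_k$ is not constant, so $p_k=p_{k+1}$. For $k=d$ we get $y_1=\dots=y_d$, and then $\mu_1=\dots=\mu_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper-weighted} for bipartite $G$]
Both sides of~\eqref{eq:main} are multiplicative over components, so let $G$ be connected, with sides $A$ and $B$. Use Lemma~\ref{lem:delete} to delete the vertices of $A$ in order of nondecreasing degree. No deletion alters the degree or the fugacity of another vertex of $A$. At the end there are no edges, and so
\begin{equation} \label{eq:deleted}
P_G(\bl) \le \prod_{u \in A}(1+\lambda_u)\prod_{v \in B} z_v^*,
\end{equation}
where $z_v^*$ is obtained from $1+\lambda_v$ by applying the maps $T_{d_u,\lambda_u}$, $u \in N(v)$, in the order of deletion. By Lemma~\ref{lem:compose},
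\begin{equation} \label{eq:final}
z_v^* \le \prod_{u \in N(v)} \left(1+\frac{(1+\lambda_v)^{d_u}-1}{(1+\lambda_u)^{d_v}}\right)^{1/(d_u d_v)}.
\end{equation}
Substitute this and $1+\lambda_u=\prod_{v \in N(u)}\bigl((1+\lambda_u)^{d_v}\bigr)^{1/(d_u d_v)}$ into~\eqref{eq:deleted}, and multiply the two factors belonging to each edge. This gives~\eqref{eq:main}.

\smallskip
\emph{Equality conditions.} Suppose that~\eqref{eq:main} is an equality, and let $u$ be the first vertex deleted. By Lemma~\ref{lem:delete}, the vertices of $N(u)$ share one fugacity and one neighborhood $A'$, which contains $u$. Equality in~\eqref{eq:final} for any $v \in N(u)$ shows, by Lemma~\ref{lem:compose}, that every vertex of $A'$ has fugacity $\lambda_u$ and degree $d_u$. Such a vertex is adjacent to all of $N(u)$, and therefore to nothing else. So $G$ is the complete bipartite graph between $A'$ and $N(u)$. Conversely, if $G$ is complete bipartite with fugacity $\lambda$ on $A$ and $\mu$ on $B$, then both sides of~\eqref{eq:main} equal $(1+\lambda)^{|A|}+(1+\mu)^{|B|}-1$.
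\end{proof}

The remaining step is Zhao's swapping argument~\cite{Zhao10}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:upper-weighted} for non-bipartite $G$]
We must show that~\eqref{eq:main} is strict. The bipartite graph $G \times K_2$ has vertex set $V(G) \times \{0,1\}$, with $(u,0)$ adjacent to $(v,1)$ whenever $uv \in E(G)$. Give both copies of $v$ the fugacity $\lambda_v$. The right side of~\eqref{eq:main} for $G \times K_2$ is then the square of that for $G$, so by the bipartite case it is enough to prove $P_G(\bl)^2 < P_{G \times K_2}(\bl)$.

Both quantities are sums of $\bl^X\bl^Y$ over pairs $(X,Y)$ of subsets of $V(G)$. In the first, $X$ and $Y$ are independent. In the second, no edge has one end in $X$ and the other in $Y$. Fix $C=X \cap Y$ and $D=X \mathbin{\triangle} Y$, which determine $\bl^X\bl^Y$. If some edge joins $C$ to $C \cup D$, then neither sum has such a term. Otherwise, let $G[D]$ have $c$ components, and regard $(X,Y)$ as a $2$-coloring of $D$. The second sum has $2^c$ such terms, given by the colorings that are constant on components. The first has one for each proper coloring, that is, $2^c$ if $G[D]$ is bipartite and none otherwise. So the first sum is at most the second, and $C=\emptyset$, $D=V(G)$ makes the inequality strict.
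\end{proof}

\section{Further remarks} \label{sec:remarks}

\subsection{The order of deletion}
Inequality~\eqref{eq:deleted} holds for any ordering of $A$, but~\eqref{eq:final} does not. Take the path on four vertices with all fugacities $1$, so that $A$ consists of a leaf and a vertex of degree $2$. Here $i(G)=8$, and Theorem~\ref{thm:upper} gives $5\cdot 7^{1/4} \approx 8.13$. The right side of~\eqref{eq:deleted} is $\sqrt{65} \approx 8.06$ if the leaf is deleted first, and $5+\sqrt{10} \approx 8.16$ if it is deleted last.

\subsection{Mixed norms and graph homomorphisms}
It was suggested in~\cite{SSSZ1} that a non-uniform version of H\"older's inequality might lie behind Theorem~\ref{thm:upper}. Inequality~\eqref{eq:deleted} can be read in this way. Let $\xi_u$, $u \in A$, be independent $\{0,1\}$-valued random variables with means $\lambda_u/(1+\lambda_u)$, and let $F_v=1+\lambda_v\prod_{u \in N(v)}(1-\xi_u)$ for $v \in B$. After division by $\prod_{u \in A}(1+\lambda_u)$, inequality~\eqref{eq:deleted} says that
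\[
\mathbb E \prod_{v \in B} F_v \le \prod_{v \in B} \|F_v\|,
\]
where $\|F_v\|=z_v^*$ is the mixed norm obtained by taking the $L^{d_u}$ norm in each variable $\xi_u$, in the order of deletion. When the degrees in $A$ are all equal, this is Finner's inequality. Because $F_v$ takes only two values, its mixed norm is a composition of maps of one real variable. Lemma~\ref{lem:compose} depends on this feature of independent sets, and we have not reproved the more general bounds of~\cite{SSSZ2} for colorings and graph homomorphisms.

\end{document}
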